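\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\BBE}{\mathbb{E}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\par\noindent{\sc Proof.}}{\hfill$\Box$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Sample Complexity Bounds\\ for Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Viaud and Kontoyiannis recently showed that the number of uses of a
discrete memoryless channel needed to send one of $1/\epsilon$ messages
with error probability at most $\epsilon$ lies, up to explicit additive
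terms, between $\log(1/\epsilon)/C_{1/2}$ and twice that value, where
$C_{1/2}$ is the Augustin--Csisz\'ar capacity of order~$1/2$. We give a
short proof from first principles. Both bounds come from one vector, the
shortest convex combination of the square roots of the rows of the
channel matrix. The converse follows from the Cauchy--Schwarz inequality.
For achievability, we maximize the size of a codebook minus a penalty for
overlaps, and compare the maximizer with the codebooks obtained by adding
or deleting one word. No random codebook or expurgation is needed, and
the bound for the maximum error probability is improved. In a separate
section we also shorten the proof of the corresponding theorem for the
Gaussian channel, and show that the upper bound previously obtained for
signal-to-noise ratios of at least $1300$ holds at every
signal-to-noise ratio.
\end{abstract}

\section{Introduction}

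\subsection{Channels and codes}

Let $\clW=\{W^n\}$ be a discrete memoryless channel (DMC) with finite
input alphabet $A$ and finite output alphabet $B$, so that
$W^n(y|x)=\prod_{i=1}^nW(y_i|x_i)$ for $x\in A^n$ and $y\in B^n$.
A {\em code} $(C_n,d_n)$ of blocklength $n$ is a nonempty set
$C_n\subset A^n$ together with a decoder $d_n:B^n\to C_n$, which may be
randomized. We write $P_e(c)$ for the probability of a wrong decision
when $c\in C_n$ is sent, and $P^{(n)}_{e,{\rm avg}}$ and
$P^{(n)}_{e,\max}$ for the average and the maximum of $P_e(c)$ over
$C_n$.

The {\em Augustin--Csisz\'ar capacity of order $1/2$} is
\begin{equation}
C_{1/2}(\clW):=\sup_P\inf_Q\sum_{x\in A}P(x)
\Big[-2\log\sum_{y\in B}\sqrt{W(y|x)Q(y)}\Big],
\label{eq:cap}
\end{equation}
where $P$ and $Q$ range over probability mass functions (p.m.f.s) on $A$
and $B$, respectively. The expression in brackets is the R\'enyi
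divergence $D_{1/2}(W(\cdot|x)\|Q)$. Throughout, $\log$ has base~$2$ and
$\ln$ has base~$e$.

\subsection{Sample complexity}

For $\epsilon\in(0,1)$, Viaud and Kontoyiannis~\cite{VK} define the
{\em sample complexity}
\begin{equation}
n^*_{\rm avg}(\clW,\epsilon):=\inf\Big\{n\geq1:\inf_{(C_n,d_n)}
\max\Big\{P^{(n)}_{e,{\rm avg}},\frac1{|C_n|}\Big\}\leq\epsilon\Big\},
\label{eq:def}
\end{equation}
and they define $n^*_{\max}(\clW,\epsilon)$ in the same way using
$P^{(n)}_{e,\max}$. Their main theorem~\cite[Theorem~4.1]{VK} says that,
whenever $C_{1/2}(\clW)>0$, both quantities are at least
$(\log(1/\epsilon)-2)/C_{1/2}(\clW)$, while
\begin{equation}
n^*_{\rm avg}(\clW,\epsilon)\leq\frac{2\log(1/\epsilon)}{C_{1/2}(\clW)}+1,
\qquad
n^*_{\max}(\clW,\epsilon)\leq\frac{2(\log(1/\epsilon)+1)}{C_{1/2}(\clW)}+1.
\label{eq:VK}
\end{equation}
The theorem also gives an explicit range of small $\epsilon$ in which the
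ratios of $n^*_{\rm avg}$ and $n^*_{\max}$ to
$\log(1/\epsilon)/C_{1/2}(\clW)$ lie in $[1/3,3]$ and $[1/3,5]$,
respectively.

\subsection{Earlier work}

The only previous proof we know is the one in~\cite{VK}. For
achievability it quotes Gallager's random coding
bound~\cite[Theorem~5.6.2]{gallager} and the equality of $C_{1/2}(\clW)$
with the cutoff rate~\cite{csiszar,verdu}, and then expurgates half of
the code to control the maximum error probability. For the converse it
combines the hypothesis test of the meta-converse~\cite{PPV} with
Le~Cam's lemma and an inequality between total variation and R\'enyi
divergence. The result is then reduced to a single letter through the
empirical distribution of the code.

The proof below quotes none of these results, but it borrows three ideas.
The first is to view the square roots of the rows of $W$ as unit vectors.
Dalai~\cite{dalai,umbrella} observed that the cutoff rate is the value of
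this family of vectors in the sense of Lov\'asz~\cite{lovasz}, and our
vector $q$ is its ``handle.'' Lemma~\ref{lem:short} is accordingly
classical: it is Gallager's optimality
condition~\cite[Theorem~5.6.5]{gallager} at $\rho=1$, together with
Csisz\'ar's identity~\cite[Proposition~1]{csiszar} at order~$1/2$.

The second idea is to prove a converse by comparing the channel with a
fixed output distribution, as in~\cite{PPV,VK}. Our Cauchy--Schwarz step
is a direct, order-$1/2$ form of the data-processing argument of
Polyanskiy and Verd\'u~\cite{PV}.

The third comes from graph theory. Favaron~\cite{favaron} found vertex
sets $D$ in which members have few neighbours and non-members have many,
by maximizing $k|D|$ minus the number of edges inside~$D$; see
also~\cite{puleo}. We choose the codebook by a weighted form of her rule.
The construction is in the tradition of the maximal codes of
Gilbert~\cite{gilbert} and Feinstein~\cite{feinstein}, although we are not
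aware of an earlier use of this rule in channel coding.

\subsection{Outline of main results}

Section~\ref{s:prelim} contains the one lemma we need. In
Section~\ref{s:dmc} we prove Theorem~\ref{thm:dmc}, which states that
$$
\frac{\log(1/\epsilon)-2}{C_{1/2}(\clW)}
\leq n^*_{\rm avg}(\clW,\epsilon)\leq n^*_{\max}(\clW,\epsilon)
\leq\left\lceil\frac{2\log(1/\epsilon)}{C_{1/2}(\clW)}\right\rceil,
$$
and which contains every assertion of~\cite[Theorem~4.1]{VK}. These two
sections form the complete proof, starting from the
definitions~\eqref{eq:cap} and~\eqref{eq:def}.

Section~\ref{s:awgn} and the appendix are a supplement on the additive
white Gaussian noise (AWGN) channel. There, a single estimate for two
random points in a ball replaces the two code constructions
in~\cite[Appendix~C]{VK}, and gives a stronger form
of~\cite[Theorem~5.5]{VK}.

\section{Preliminaries for DMCs}
\label{s:prelim}

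For $x\in A$, let $v_x:=\sqrt{W(\cdot|x)}$. This is a unit vector in the
Euclidean space $\RL^B$, with nonnegative entries. Choose a p.m.f.\ $P^*$
on $A$ for which
$$u:=\sum_{x\in A}P^*(x)v_x$$
is as short as possible. Let $S$ be the support of $P^*$, and put
$r:=\|u\|>0$ and $q:=u/r$.

\begin{lemma}[The shortest vector]
\label{lem:short}
For all $x\in A$ we have $\ip{v_x}{q}\geq r$, with equality for $x\in S$.
Moreover, $C_{1/2}(\clW)=-2\log r$.
\end{lemma}

\begin{proof}
The function $\|u+t(v_x-u)\|^2$ of $t\in[0,1]$ is smallest at $t=0$, so
$\ip{v_x-u}{u}\geq0$, that is, $\ip{v_x}{q}\geq r$. The $P^*$-average of
$\ip{v_x}{q}$ is $\ip uq=r$, which forces equality on $S$.

Taking $Q(y)=q(y)^2$ in~\eqref{eq:cap} now gives
$C_{1/2}(\clW)\leq-2\log r$. Conversely, for $P=P^*$ and any~$Q$, the
inequalities of Jensen and Cauchy--Schwarz show that the sum over $x$
in~\eqref{eq:cap} is at least $-2\log\ip{u}{\sqrt Q}\geq-2\log r$.
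\end{proof}

For a word $x\in A^n$, define the unit vectors $v_x:=\sqrt{W^n(\cdot|x)}$
and $q_n(y):=\prod_iq(y_i)$ in $\RL^{B^n}$, and write
$P^*_n(x):=\prod_iP^*(x_i)$. Multiplying over the coordinates gives
\begin{equation}
\ip{v_x}{q_n}\geq r^n,\ \mbox{ with equality for }x\in S^n,
\qquad\mbox{and}\qquad
\sum_{x\in S^n}P^*_n(x)v_x=r^nq_n.
\label{eq:product}
\end{equation}

\section{Sample complexity of DMCs}
\label{s:dmc}

\begin{theorem}[Sample complexity of DMCs]
\label{thm:dmc}
Let $\clW$ be a DMC with $C_{1/2}(\clW)>0$. For every $\epsilon\in(0,1)$,
\begin{equation}
\frac{\log(1/\epsilon)-2}{C_{1/2}(\clW)}
\leq n^*_{\rm avg}(\clW,\epsilon)\leq n^*_{\max}(\clW,\epsilon)
\leq\left\lceil\frac{2\log(1/\epsilon)}{C_{1/2}(\clW)}\right\rceil.
\label{eq:main}
\end{equation}
If also $\epsilon<1/8$ and $\epsilon<1/\min\{|A|,|B|\}$, then
\begin{equation}
\frac{\log(1/\epsilon)}{3C_{1/2}(\clW)}
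\leq n^*_{\rm avg}(\clW,\epsilon)\leq n^*_{\max}(\clW,\epsilon)
\leq\frac{3\log(1/\epsilon)}{C_{1/2}(\clW)}.
\label{eq:small}
\end{equation}
\end{theorem}

\begin{proof}
The middle inequality holds because
$P^{(n)}_{e,{\rm avg}}\leq P^{(n)}_{e,\max}$.

\smallskip
{\em Upper bound.} Let $n$ be the right-hand side of~\eqref{eq:main}, so
that $r^n\leq\epsilon$. Among all subsets of $S^n$, choose $C_n$ to
maximize
\begin{equation}
\epsilon\,|C_n|-\sum_{\{c,c'\}\subset C_n}\ip{v_c}{v_{c'}},
\label{eq:objective}
\end{equation}
where the sum is over unordered pairs of distinct words. A singleton does
better than the empty set, so $C_n$ is nonempty.

Decode by maximum likelihood. If $c$ is sent, an output $y$ can be decoded
wrongly only when $v_c(y)\leq v_{c'}(y)$ for another codeword $c'$, and
then $W^n(y|c)\leq v_c(y)v_{c'}(y)$. Hence
$$
P_e(c)\leq\sum_{c'\in C_n\setminus\{c\}}\ip{v_c}{v_{c'}}\leq\epsilon
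\qquad\mbox{for all }c\in C_n,
$$
where the second inequality holds because {\em deleting} $c$ does not
increase~\eqref{eq:objective}. Since {\em adding} a word does not
increase it either,
$$
\sum_{c\in C_n}\ip{v_x}{v_c}\geq\epsilon\qquad\mbox{for all }x\in S^n.
$$
(If $x$ is already in $C_n$, the term $c=x$ alone equals $1$.) Averaging
over $x$ with weights $P^*_n(x)$ and using~\eqref{eq:product},
$$
\epsilon\leq\sum_{c\in C_n}r^n\ip{q_n}{v_c}=|C_n|\,r^{2n}
\leq|C_n|\,\epsilon^2.
$$
Thus $P^{(n)}_{e,\max}\leq\epsilon$ and $1/|C_n|\leq\epsilon$, as required.

\smallskip
{\em Lower bound.} Take any code of any blocklength $n$, and let
$\delta_c(y)\in[0,1]$ be the probability that $y$ is decoded as $c$.
With products of vectors taken entrywise, Cauchy--Schwarz gives
$$
\ip{v_c}{q_n}=\ip{(1-\delta_c)v_c}{q_n}+\ip{v_c}{\delta_cq_n}
\leq\|(1-\delta_c)v_c\|+\|\delta_cq_n\|.
$$
The squares of the last two norms are at most $P_e(c)$ and
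$\sum_y\delta_c(y)q_n(y)^2$, respectively, and the latter numbers sum
to~$1$ over $c\in C_n$. Therefore, by $(a+b)^2\leq2a^2+2b^2$,
\begin{equation}
\frac1{|C_n|}\sum_{c\in C_n}\ip{v_c}{q_n}^2
\leq2P^{(n)}_{e,{\rm avg}}+\frac2{|C_n|}.
\label{eq:converse}
\end{equation}
By~\eqref{eq:product} the left-hand side is at least
$r^{2n}=2^{-nC_{1/2}(\clW)}$. So every $n$ that meets the condition
in~\eqref{eq:def} satisfies $2^{-nC_{1/2}(\clW)}\leq4\epsilon$. This
proves~\eqref{eq:main}.

\smallskip
{\em Small $\epsilon$.} Dropping cross terms gives
$r^2\geq\sum_xP^*(x)^2\geq1/|A|$. Also $\sum_yu(y)\geq1$ because
$\sqrt W\geq W$, so $r^2\geq1/|B|$. The extra assumptions therefore give
$\log(1/\epsilon)>C_{1/2}(\clW)$ and $\log(1/\epsilon)>3$, which
turn~\eqref{eq:main} into~\eqref{eq:small}.
\end{proof}

\noindent
{\bf Remarks.}
\begin{enumerate}
\item {\em Maximum error probability.}
The deletion step bounds the error probability of each codeword, so one
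argument serves for both $n^*_{\rm avg}$ and $n^*_{\max}$. This removes
the extra term $2/C_{1/2}(\clW)$ from the second bound in~\eqref{eq:VK},
and lowers the constant for small $\epsilon$ from $5$ to~$3$.

\item {\em Distinct codewords.}
The definition of a code in~\cite{VK} requires distinct codewords.
Independent sampling from a finite alphabet may repeat a word, whereas
here the codebook is a set from the outset.
\end{enumerate}

\section{The additive white Gaussian noise channel}
\label{s:awgn}

\subsection{Preliminaries}

After rescaling, the AWGN channel with signal-to-noise ratio $\gamma>0$
adds independent $N(0,1)$ noise to each real input, and has power budget
$\gamma$. Define $n^*_{\rm a.s.}(\gamma,\epsilon)$ by~\eqref{eq:def},
allowing only finite codebooks $C_n\subset\RL^n$ with
$\|c\|^2\leq n\gamma$ for every $c\in C_n$. Define
$n^*_{\rm exp}(\gamma,\epsilon)$ likewise, with the constraint imposed
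only on the average of $\|c\|^2$ over $C_n$.

The bounds in~\cite{VK} are stated in terms of
$$
C_{1/2}(\gamma):=\frac12\Big(1+\frac{\gamma-\Delta}2\Big)
+\frac12\ln\Big(\frac12+\frac\Delta4\Big),\qquad\Delta:=\sqrt{4+\gamma^2}.
$$
This is the power-constrained Augustin--Csisz\'ar capacity of order $1/2$,
in nats~\cite{verdu}; we use only the formula. Put
$t:=(\Delta-\gamma)/2\in(0,1)$. Then $\Delta=t+1/t$, and
\begin{equation}
\gamma t=1-t^2,\qquad
e^{-C_{1/2}(\gamma)}=\frac{2\sqrt t}{1+t}\,e^{-(1-t)/2}<1.
\label{eq:t}
\end{equation}

\subsection{A pairwise error probability bound}

As in Shannon's geometric argument~\cite{shannon}, we draw codewords
uniformly from a ball. The next proposition, proved in
Appendix~\ref{app:pair}, bounds the resulting pairwise error probability
with no prefactor.

\begin{proposition}[Two points in a ball]
\label{prop:pair}
Let $X,X'$ be uniform in the unit ball of $\RL^n$, and let $Z\sim N(0,1)$,
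all three independent. For every $n\geq1$ and $\gamma>0$,
$$
p:=\BBP\Big(Z>\tfrac12\sqrt{n\gamma}\,\|X-X'\|\Big)
\leq e^{-nC_{1/2}(\gamma)}.
$$
\end{proposition}

\subsection{Sample complexity of the AWGN channel}

\begin{theorem}[Sample complexity of the AWGN channel]
\label{thm:awgn}
For every $\gamma>0$ and $\epsilon\in(0,1)$,
$$
\frac{\ln(1/\epsilon)-\ln4}{C_{1/2}(\gamma)}
\leq n^*_{\rm exp}(\gamma,\epsilon)\leq n^*_{\rm a.s.}(\gamma,\epsilon)
\leq\left\lceil\frac{2\ln(1/\epsilon)}{C_{1/2}(\gamma)}\right\rceil.
$$
\end{theorem}

\begin{proof}
The middle inequality holds because the average constraint allows more
codebooks.

For the upper bound, let $n$ be its right-hand side, and draw
$M=\lceil1/\epsilon\rceil$ codewords independently and uniformly from the
ball of radius $\sqrt{n\gamma}$. They are almost surely distinct. When $c$
is sent, the output is closer to another codeword $c'$ with probability
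$\BBP(Z>\|c-c'\|/2)$. By the union bound and
Proposition~\ref{prop:pair}, the expected average error probability of
nearest-neighbour decoding is at most
$(M-1)p\leq\epsilon^{-1}\epsilon^2=\epsilon$. Some realization of the
codebook does at least as well.

For the lower bound, note that the proof of~\eqref{eq:converse} applies
to any nonnegative unit vector $q_n$, and also with densities and
integrals in place of p.m.f.s and sums. Let $v_c$ and $q_n$ be the square
roots of the $N(c,I)$ and $N(0,t^{-1}I)$ densities on $\RL^n$. Completing
the square,
$$
\ip{v_c}{q_n}^2=\Big(\frac{2\sqrt t}{1+t}\Big)^n
\exp\Big\{-\frac{t\|c\|^2}{2(1+t)}\Big\}.
$$
By Jensen's inequality, the power constraint and~\eqref{eq:t}, the average
of this over $C_n$ is at least $e^{-nC_{1/2}(\gamma)}$. As before, every
admissible $n$ satisfies $e^{-nC_{1/2}(\gamma)}\leq4\epsilon$.
\end{proof}

For comparison, the lower bound in~\cite[Theorem~5.5]{VK} has $2$ in place
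of $\ln4$. The upper bound there is
$2(\ln(1/\epsilon)+1)/C_{1/2}(\gamma)+3$ in general, and
$2\ln(1/\epsilon)/C_{1/2}(\gamma)+1$ for $\gamma\geq1300$. The longer
argument in~\cite{VK} also gives error probability bounds at all rates
below capacity, which Proposition~\ref{prop:pair} does not.

\appendix

\section{Proof of Proposition~\ref{prop:pair}}
\label{app:pair}

Two unit balls with centres at distance $2s$ intersect in two caps, which
together fill a fraction $\BBP(|X_1|>s)$ of either ball; here $X_1$ is the
first coordinate of $X$. Writing the density of $X-X'$ in polar
coordinates therefore gives the classical fact~\cite{hammersley} that
$\|X-X'\|/2$ has density $2^nns^{n-1}\BBP(|X_1|>s)$, $s>0$. Let
$V:=\max\{Z,0\}/\sqrt{n\gamma}$, and put $m:=n/2$, $a:=m(1-t)$ and
$b:=mt$. Since $2a+2b=n$,
\begin{align}
p&=2^n\int_0^\infty ns^{n-1}\,\BBP(|X_1|>s)\,\BBP(V>s)\,ds\nonumber\\
&=2^n\,\BBE\big[\min\{V,|X_1|\}^n\big]
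\;\leq\;2^n\,\BBE\big[V^{2a}\big]\,\BBE\big[|X_1|^{2b}\big].
\label{eq:moments}
\end{align}

We bound these moments by two standard estimates for the Gamma function.
Because $\psi=(\ln\Gamma)'$ is increasing and concave,
$\psi(x+h)\geq\int_x^{x+1}\psi(s)\,ds=\ln x$ for $x>0$ and $h\geq1/2$.
So $\Gamma(x+h)(e/x)^x$ is nondecreasing in $x$. For $h=1/2$ its limit is
$\sqrt{2\pi}$ by Stirling's formula. The cases $h=1/2$ and $h=1$ thus give
$$
\Gamma(x+\tfrac12)\leq\sqrt{2\pi}\,\Big(\frac xe\Big)^x,
\qquad
\frac{\Gamma(m+1)}{\Gamma(m+b+1)}\leq\frac{e^bm^m}{(m+b)^{m+b}}.
$$
Now $X_1$ has density proportional to $(1-s^2)^{(n-1)/2}$ on $(-1,1)$, so
$X_1^2\sim{\rm Beta}(\frac12,m+\frac12)$. Also,
$2a/(n\gamma)=t/(1+t)$ by~\eqref{eq:t}. Hence
\begin{align*}
\BBE\big[V^{2a}\big]
&=\Big(\frac2{n\gamma}\Big)^a\,\frac{\Gamma(a+\frac12)}{2\sqrt\pi}
\leq\frac{e^{-a}}{\sqrt2}\Big(\frac t{1+t}\Big)^a,\\
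\BBE\big[|X_1|^{2b}\big]
&=\frac{\Gamma(b+\frac12)}{\sqrt\pi}\,\frac{\Gamma(m+1)}{\Gamma(m+b+1)}
\leq\frac{\sqrt2}{(1+t)^m}\Big(\frac t{1+t}\Big)^b.
\end{align*}
Substituting into~\eqref{eq:moments}, and using $a+b=m$ and~\eqref{eq:t},
we obtain
$$
p\leq e^{-a}\Big(\frac{4t}{(1+t)^2}\Big)^m=e^{-nC_{1/2}(\gamma)}.
\eqno\Box
$$

\end{document}
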